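# Scaling limits of Markov branching trees with growth: the critical case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an invariance principle for Galton–Watson trees with integer types whose limit may be a *critical* self-similar Markov tree, that is, one whose cumulant function has minimum zero. Branching need not be binary or conservative. For irreducible critical models that grow by at most one unit per step, almost sure finiteness of the discrete trees is necessary and sufficient for convergence. We also prove Gromov–Hausdorff–Prokhorov convergence at criticality, where the volume is smaller than its mean by a factor log n.

## 1. Known results and what is new

Dadoun [D] studies particles of integer size that grow or split in two, and are frozen below a large threshold. Let γ be the time exponent and κ the cumulant function of the limit. His hypotheses (H1)–(H3) involve an exponent $q^*$. They imply that the discrete cumulants satisfy $\kappa_n(q)\to\kappa(q)<0$ for some $q<q^*$. He proves that the particle sizes converge to a growth-fragmentation. Under the further hypothesis $q^*>\gamma$, he proves that the genealogical trees converge.

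Bertoin, Curien and Riera [BCR] construct self-similar Markov trees for general branching and prove invariance principles for trees carrying labels and measures. Their theory assumes that κ takes negative values.

The critical case $\min\kappa=0$ includes the growth-fragmentation of Aïdékon and Da Silva [AD]. Curien, Hu and Qian [CHQ] recently constructed the critical continuum trees and their measures, using the bounds on discounted tree sums of Aïdékon, Hu and Shi [AHS] (see also [SB]). These results concern exactly self-similar objects. On the discrete side, Aïdékon, Da Silva and Hu [ADH] obtained a derivative-martingale limit for the volume of one critical model, loop-O(2) quadrangulations. To my knowledge, no general invariance principle with a critical limit was known.

This paper proves the following.

- **Theorem 1:** an invariance principle that includes the critical case. It implies both theorems of [D] and removes the hypothesis $q^*>\gamma$ (Corollary 2).
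- **Theorem 3:** a necessary and sufficient condition for convergence of critical skip-free models.
- **Theorem 4:** convergence of critical trees together with their volume measures.

The subcritical part of Theorem 1 overlaps with [BCR]. The advance over [BCR] and [CHQ] lies in the critical statements.

## 2. Setting and results

An individual of type $n\in\mathbb N=\{1,2,\dots\}$ lives for one unit of time. It is then replaced by finitely many children of types $X_0\ge X_1\ge\cdots$, padded with zeros. Individuals reproduce independently, and $P_n$ is the law of the process started from type $n$. Under $P_n$ put $s_i=X_i/n$.

In the genealogical tree $T_n$, each individual $v$ is a unit segment labelled by its type $x(v)$. A type is *frozen* if it never has children.

Fix positive integers $a_n$, regularly varying with index $\gamma>0$. With the convention $f(0)=0$, set
$$Gf(n)=E_n\sum_i f(X_i)-f(n),\qquad \kappa_n(r)=a_nE_n\Big[\sum_i s_i^r-1\Big].$$

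Let $\mathcal S$ be the space of nonincreasing null sequences with the supremum norm. Put $\mathbf e=(1,0,\dots)$ and $\chi(x)=\max(-1,\min(\log x,1))$. We always assume convergence of the local characteristics.

**(A)** There are $b\in\mathbb R$, $\sigma^2\ge0$ and a measure Λ on $\mathcal S\setminus\{\mathbf e\}$, finite outside each neighbourhood of $\mathbf e$, such that
$$a_nE_n\chi(s_0)\to b,\qquad a_nE_n\chi(s_0)^2\to\sigma^2+\int\chi(s_0)^2d\Lambda<\infty,\qquad a_nE_nF(s)\to\int F\,d\Lambda$$
for every bounded continuous $F$ vanishing near $\mathbf e$.

The cumulant function is
$$\kappa(r)=br+\tfrac12\sigma^2r^2+\int\Big(\sum_i s_i^r-1-r\chi(s_0)\Big)d\Lambda\in(-\infty,\infty].$$

**The limit.** Take a Poisson measure with intensity $dt\,\Lambda(ds)$. Let ξ be the Lévy process with drift $b$ (relative to χ), Gaussian coefficient $\sigma^2$ and jumps $\log s_0$, killed when $s_0=0$. The initial particle has size $Y$, where $Y(\int_0^te^{\gamma\xi})=e^{\xi(t)}$. At each atom it begets particles of sizes $Y(\cdot-)s_i$, $i\ge1$. A particle born with size $y$ is an independent copy, with sizes multiplied by $y$ and times by $y^\gamma$.

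Let $\mathbf Y(t)$ be the ranked sizes at time $t$. Let $\mathcal T$ be the completed genealogical tree, labelled by sizes.

**The topology** is the decorated topology of [BCR]. The hypograph of a labelled tree $T$ is the closure of $\{(z,h):0\le h\le\text{label}(z)\}$ in $T\times\mathbb R_+$. Two trees are close if they embed isometrically in one space so that their roots are close and their hypographs are close in Hausdorff distance. For measured trees the measures must also be close in Prokhorov distance. These convergences imply Gromov–Hausdorff and Gromov–Hausdorff–Prokhorov convergence respectively.

Write $\widehat T_n$ for $T_n$ with distances divided by $a_n$ and labels divided by $n$.

**(B)** There is $\phi:\mathbb N\to(0,\infty)$, regularly varying with index $q>0$, such that $G\phi\le0$. Moreover, $G\phi$ does not vanish identically on any nonempty finite set of types that is closed under reproduction.

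**Theorem 1.** *Assume (A), (B) and one of the following.*

- *(a) $\kappa(q)<0$ and $a_nG\phi(n)/\phi(n)\to\kappa(q)$.*
- *(b) $\kappa(q)=0$ and $\kappa'(q)\ge0$. The derivative is taken within an interval with endpoint $q$ on which κ is finite and not identically zero.*

*Then:*

1. *There is $C$ such that $P(\operatorname{height}(T_n)>a_N)\le C\phi(n)/\phi(N)$ for all $n,N$.*
2. *$\mathcal T$ and its hypograph are compact, and $\widehat T_n\to\mathcal T$ in law.*
3. *Let $\mathbf X^n(k)$ be the ranked types in generation $k$. For $p\ge1$ with $p>q$, we have $\mathbf X^n(\lfloor a_n\cdot\rfloor)/n\to\mathbf Y$ in law in $\mathbb D([0,\infty),\ell^p)$, jointly with 2. This remains true if frozen individuals are kept forever.*

The main critical situation is
$$\kappa\text{ is finite near some }\omega>0,\qquad \kappa(\omega)=\kappa'(\omega)=0<\kappa''(\omega).\tag{Cr}$$
Theorem 1 does not cover the other critical case considered in [CHQ], where $\kappa(\omega)=0>\kappa'(\omega-)$ and $\kappa=\infty$ to the right of ω.

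**Corollary 2.** *Assume (A) and one of the following.*

- *(i) $\kappa_n(q)\to\kappa(q)<0$ for one $q>0$.*
- *(ii) (Cr) holds, $\kappa_n\to\kappa$ near $q=\omega$, $\kappa_n'(\omega)=o(1/\log n)$, and $\limsup\kappa_n(\omega)\log^2n<\kappa''(\omega)/8$.*

*Then the conclusions of Theorem 1 hold after freezing all types $\le M$, for any sufficiently large $M$.*

In the model of [D], (H1) implies (A) by the convergence criterion for infinitely divisible laws [K, Theorem 15.14]. So (i) contains both theorems of [D], with no relation between $q^*$ and γ.

**Theorem 3.** *Assume (A) and (Cr). Suppose that the mean offspring matrix is irreducible and that $X_0\le n+1$ under $P_n$. Then exactly one of the following holds:*

- *$\inf_nP(T_n\text{ is infinite})>0$;*
- *all $T_n$ are almost surely finite, (B) holds with $q=\omega$, and the conclusions of Theorem 1 hold.*

For the last result, fix $w:\mathbb N\to[0,\infty)$. Let $\nu_n$ spread mass $w(x(v))$ uniformly on each segment $v$ of $T_n$, and let $V$ be the total mass.

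**Theorem 4.** *Assume (A), (Cr) and the following.*

- *(V1) On some interval $[\omega-\eta,\omega+\eta]\subset(0,\infty)$, all $\kappa_n$ are finite and converge to $\kappa<\infty$.*
- *(V2) $|\kappa_n(\omega)|+|\kappa_n'(\omega)|/\log n+a_nw(n)n^{-\omega}=O((\log n)^{-2-\epsilon_0})$ for some $\epsilon_0>0$.*
- *(V3) For some $\beta>1$ and all $r$ near ω, $\sup_na_nE_n[(\sum_{i\ge1}s_i^r)^\beta]<\infty$.*
- *(V4) $0<E_nV<\infty$ for all $n$, and $E_nV\sim cn^\omega$ with $c>0$.*

*Then, as measured labelled trees,*
$$\Big(\widehat T_n,\ \frac{\log n}{c\,n^\omega}\,\nu_n\Big)\longrightarrow(\mathcal T,\mu)\quad\text{in law}.$$
*Here μ is the derivative-martingale measure defined in Section 8. It is finite, and nonzero with positive probability. It is almost surely nonzero if ξ is not killed.*

Condition (V3) follows from (A) and (V1) when the number of children is bounded. Section 9 gives an example within Dadoun's model.

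Throughout, $C$ denotes constants independent of the types involved. We use Potter's bounds in the following form. If $f>0$ is regularly varying with index $r$ and $\delta>0$, then
$$C^{-1}(m/N)^{r+\delta}\le f(m)/f(N)\le C(m/N)^{r-\delta}\qquad(1\le m\le N).$$

## 3. Blocks and a coupling

We cut the trees into pieces of bounded relative length and size. Let $\vartheta$ and ρ be independent and uniform on $(0,1)$ and $(1/4,1/2)$.

Start from an individual $v_0$ of type $m$, and let $v_{k+1}$ be the first child of $v_k$, with type 0 if there is none. Let $\tau^m$ be the first $k\ge1$ such that
$$k\ge\vartheta a_m\quad\text{or}\quad|\log(x(v_k)/m)|\ge\rho.$$
The *block* consists of $v_0,\dots,v_{\tau^m-1}$. Its length is at most $a_m$ and its types lie in $(m/2,2m)$. Its *offspring* are the children of its members that are not themselves members. Each offspring starts a new block.

The continuum block is $Y$ run until $\tau=\vartheta\wedge\inf\{t:|\log Y(t)|\ge\rho\}$. Its offspring are the particles born during $(0,\tau]$, together with one of size $Y(\tau)$ at time τ. List their birth times and sizes as $(t_i,y_i)_{i\ge1}$, by nonincreasing size and padded with zero sizes.

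Along one particle, successive blocks have i.i.d. positive durations on the clock of ξ, so they exhaust its life. Hence $\mathcal T$ is the completion of the tree of blocks. When $\kappa(r)<\infty$, the compensation formula gives
$$\mathsf m(r):=E\sum_iy_i^r=1+\kappa(r)\,E\int_0^\tau Y(t)^{r-\gamma}dt.\tag{1}$$
The last expectation is positive and smooth in $r$.

The next lemma is a standard local convergence statement; compare [BK, BCR].

**Lemma 5.** *All these blocks can be constructed on one probability space, with the discrete offspring enumerated as $(t_i^m,x_i^m)$, so that the following holds almost surely. For each finite set $I$ of indices with $y_i>0$, the process*
$$\Big(\tfrac1m\,x(v_{\lfloor a_mt\rfloor\wedge\tau^m}),\ \ 1_{\{a_mt\ge\tau^m\}},\ \ \big(\tfrac1m\,x_i^m1_{\{a_mt\ge t_i^m\}}\big)_{i\in I}\Big)$$
*converges in Skorokhod's $J_1$ topology to $\big(Y(t\wedge\tau),1_{\{t\ge\tau\}},(y_i1_{\{t\ge t_i\}})_{i\in I}\big)$.*

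*Proof.* Let $s^{(k)}$ be the vector of offspring ratios of $v_k$, and give this step the clock duration $1/a_{x(v_k)}$. After the block ends, continue with independent vectors of law $P_m$ and durations $1/a_m$.

Choose bounded continuous functions $F_1,F_2,\dots$ that vanish near $\mathbf e$ and generate the topology of $\mathcal S\setminus\{\mathbf e\}$. Include, for each $j$, a function equal to 1 outside the ball of radius $1/j$ about $\mathbf e$. On the new clock, consider the partial sums of
$$\big(\chi(s_0^{(k)}),F_1(s^{(k)}),F_2(s^{(k)}),\dots\big).$$

All types used lie in $(m/2,2m)$. So by (A), conditionally on $(\vartheta,\rho)$, the predictable characteristics of any finitely many coordinates converge locally uniformly to those of a Lévy process. Its first coordinate is ξ with each jump $\log s_0$ replaced by $\chi(s_0)$. Its other coordinates are the Poisson sums of the $F_j$. Convergence of the characteristics to those of a Lévy process implies $J_1$ convergence in law [JS, §VIII.2]. By Skorokhod's representation, take this convergence to be almost sure, jointly with $(\vartheta,\rho)$.

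Each Poisson atom is then the limit of one discrete step. On bounded intervals, these steps eventually include all those at distance more than a given ε from $\mathbf e$. Since $2\rho<1$, truncation by χ affects neither the exit time nor the path before it. Real time divided by $a_m$ is the integral of $a_{x(v_k)}/a_m$ against the clock, and it converges to $\int e^{\gamma\xi}$.

For each limiting path, stopping is a continuous operation except for countably many ρ and, given ρ, countably many ϑ. These values have probability zero. Finally, give the indices $i$ with $y_i>0$, in order, to the unassigned discrete offspring nearest to $(t_i,y_i)$ after rescaling. Any remaining offspring receive unused indices. ∎

Attach an independent copy of this whole family to each word $u\in\mathbb U=\bigcup_k\mathbb N^k$. Build $\mathcal T$ from the continuum blocks, and call their initial sizes $y_u$. Build $T_n$ by using at $u$ the discrete block of the required initial type $x_u=x_u^n$. Absent blocks have size or type 0.

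Since $x_u^n$ depends only on the copies at strict ancestors of $u$, the tree $T_n$ has the correct law. By induction,
$$x_u^n/n\to y_u\quad\text{almost surely on }\{y_u>0\}.\tag{2}$$

A *stopping line* is a random antichain $\mathcal L\subset\mathbb U$ such that $\{u\in\mathcal L\}$ depends only on the copies at strict ancestors of $u$. If $\phi\ge0$ and $G\phi\le0$, optional stopping and Fatou's lemma give
$$E\sum_{u\in\mathcal L}\phi(x_u^n)\le\phi(n).\tag{3}$$
The same holds for stopping lines of individuals.

**Lemma 6.** *Let $f>0$ be regularly varying with index $r>0$. Suppose $Gf$ is finite and $\limsup a_nGf(n)/f(n)\le\kappa(r)<\infty$. Then for every $k$,*
$$E\sum_{|u|=k}\big|f(x_u^n)/f(n)-y_u^r\big|\to0.$$

*Proof.* By optional stopping,
$$R(m):=E\sum_i\frac{f(x_i^m)}{f(m)}=1+E\sum_{j<\tau^m}\frac{Gf(x(v_j))}{f(m)}.$$
This is finite. Lemma 5, bounded convergence and (1) give $\limsup R(m)\le\mathsf m(r)$.

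The claim is trivial for $k=0$. If it holds for $k$, then
$$\limsup_nE\sum_{|u|=k+1}\frac{f(x_u^n)}{f(n)}=\limsup_nE\sum_{|u|=k}R(x_u^n)\frac{f(x_u^n)}{f(n)}\le\mathsf m(r)^{k+1}=E\sum_{|u|=k+1}y_u^r.$$
Also $E\sum_{|u|=k+1}(y_u^r-f(x_u^n)/f(n))_+\to0$, by (2) and dominated convergence. These two facts give the claim for $k+1$. ∎

## 4. The height bound

Assume the hypotheses of Theorem 1. Lemma 6 applies to φ in both cases.

We use the idea of [AHS] of bounding the occupation times of all ancestral lines below a barrier. Our spine is not a random walk, and (A) gives no rate of convergence. The escape estimate in Lemma 7 replaces the random-walk estimates.

**Two preliminary facts.** First, the mean matrix restricted to any finite set of types has spectral radius less than 1. Indeed, its conjugate by φ is substochastic, and by (B) it has no closed class on which it is stochastic.

Second, for every $K$,
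$$e_k(K):=E\sum_{|u|=k}y_u^q\,1\{y_{u'}\le K\text{ for all }u'\preceq u\}\xrightarrow[k\to\infty]{}0.\tag{4}$$
In case (a), this holds because $\mathsf m(q)<1$. In case (b), $\mathsf m(q)=1$, and we define a random walk $S$ by
$$Eg(S_1)=E\sum_iy_i^q\,g(\log y_i).$$
By (1), $ES_1=\mathsf m'(q)\ge0$ and $S_1\not\equiv0$. Hence $\sup_jS_j=\infty$ almost surely. The many-to-one formula gives $e_k(K)=P(\max_{j\le k}S_j\le\log K)$, which proves (4).

Since $P(\sup_uy_u>K)\le K^{-q}$, it follows from (4) that the nonnegative supermartingale
$$W_k=\sum_{|u|=k}y_u^q\quad\text{tends to }0\text{ almost surely.}\tag{5}$$

Let $Z$ be the Markov chain on $\mathbb N\cup\{\infty\}$ with transitions
$$Q(m,j)=\frac{\phi(j)}{\phi(m)}\,E\#\{i:x_i^m=j\}.$$
The missing mass is sent to the absorbing state ∞. Write $\bar P_m$ for its law.

**Lemma 7.** $\displaystyle\lim_{k\to\infty}\sup_m\bar P_m(Z_j\le2m\text{ for all }j\le k)=0.$

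*Proof.* The probability equals
$$E\sum_{|u|=k}\frac{\phi(x_u^m)}{\phi(m)}\,1\{x_{u'}^m\le2m\text{ for all }u'\preceq u\}.$$
For fixed $k$, its upper limit as $m\to\infty$ is at most $e_k(2)$, by Lemma 6 and (2).

For fixed $m$, each block counted starts with an individual of generation at least $k$ whose whole ancestral line has types at most $4m$. So the expression tends to 0 as $k\to\infty$, by the first preliminary fact. It is also nonincreasing in $k$. These observations and (4) give uniformity in $m$. ∎

**Proof of Theorem 1(1).** By Potter's bounds we may assume $n\le N$. Apply (3) to the first individuals of type greater than $N$ on each ancestral line. This gives
$$P_n(\text{some type exceeds }N)\le C\phi(n)/\phi(N).\tag{6}$$

By Lemma 7, fix $k$ such that, from every state, $Z$ more than doubles within $k$ steps with probability at least $2^{-\gamma/4}$. For $j\ge1$ put
$$I_j=(2^{-j}N,\,2^{1-j}N]\cap\mathbb N,\qquad r_j=\lceil2^{\gamma j/2}\rceil.$$
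From any state in $I_j$, the chain exceeds $N$ within $jk$ steps with probability at least $2^{-\gamma j/4}$.

Apply the strong Markov property at the visits to $I_j$ numbered $1,\ jk+1,\ 2jk+1,\dots$. The probability of more than $jkr_j$ visits before exceeding $N$ is at most
$$(1-2^{-\gamma j/4})^{r_j}\le\exp(-2^{\gamma j/4}).$$

Call $j$ *bad* if some ancestral line of blocks, all with initial types at most $N$, has more than $jkr_j$ initial types in $I_j$. The many-to-one formula at visit number $jkr_j+1$ gives, for nonempty $I_j$,
$$P(j\text{ is bad})\le\frac{\phi(n)}{\min_{I_j}\phi}\exp(-2^{\gamma j/4})\le C\frac{\phi(n)}{\phi(N)}\,2^{(q+1)j}\exp(-2^{\gamma j/4}).$$
The sum over $j$ is at most $C\phi(n)/\phi(N)$.

Suppose no type exceeds $N$ and no $j$ is bad. A block starting in $I_j$ has length at most $Ca_N2^{-3\gamma j/4}$. Therefore
$$\operatorname{height}(T_n)\le Ca_N\sum_jjkr_j2^{-3\gamma j/4}=:C_0a_N,\qquad C_0<\infty.$$
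To remove $C_0$, replace $N$ by $\lfloor\delta N\rfloor$ for a small fixed δ and use regular variation. Bounded values of $N$ are absorbed in $C$, since $\inf\phi>0$. ∎

## 5. Proof of Theorem 1(2) and (3)

As in [BCK, D], we separate a finite part from a remainder. Let $U\subset\mathbb U$ be finite, nonempty and closed under taking ancestors. Put $\partial U=\{ui:u\in U,\ ui\notin U\}$. Let $\mathcal F_U$ be generated by the copies indexed by $U$.

**The finite part.** Blocks with $y_u>0$ converge by Lemma 5. On $\{y_u=0\}$, Lemma 6 gives $x_u^n/n\to0$ in probability, so these blocks have negligible length and labels. Thus the labelled subtree formed by the blocks in $U$ converges in probability.

Let $L_u^n(t)$ and $L_u(t)$ be the rescaled label of block $u$ at rescaled time $t$, set to zero outside its life. Call jumps, births and the end of a block its *events*. A continuum block almost surely has no event at a given deterministic time. By independence, distinct blocks have no common event time.

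Hence the vector processes of Lemma 5 for different blocks, placed at their birth times, have no common limiting jumps. They therefore converge jointly [JS, VI.2.2]. Each $L_u^n$ is a continuous function of the vectors of $u$ and its parent. So $(L_u^n)_{u\in U}\to(L_u)_{u\in U}$ in probability for $J_1$.

Keeping frozen individuals adds at most $|U|$ terms of order $1/n$, because (A) allows only finitely many frozen types.

**The remainder.** By Lemma 6,
$$W_U^n:=\sum_{u\in\partial U}\frac{\phi(x_u^n)}{\phi(n)}\longrightarrow W_U:=\sum_{u\in\partial U}y_u^q\quad\text{in }L^1.$$
Let $U_k$ consist of the words of length less than $k$ with letters at most $i_k$. Then
$$W_{U_k}\le W_k+\sum_{|u|<k,\ u\notin U_k}y_u^q.$$
By (5), $W_{U_k}\to0$ in probability if $i_k$ increases fast enough.

Let $H_U^n$ be the largest height of a subtree rooted in $\partial U$, divided by $a_n$. The height bound gives, for large $n$,
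$$P(H_U^n>\delta\mid\mathcal F_U)\le C_\delta W_U^n.$$

Let $R_U^n$ be the supremum over time of $\sum(x(v)/n)^p$, where the sum runs over the individuals present in these subtrees. Consider also $\sum\phi(x(v))/\phi(n)$, counting the root of each subtree from time 0 until its birth as well. Given $\mathcal F_U$, this is a nonnegative supermartingale started at $W_U^n$, whether or not frozen individuals are kept. So it stays below δ with conditional probability at least $1-W_U^n/\delta$.

On that event, if δ is small, all types concerned are at most $n$. For such types $(x/n)^p\le C\phi(x)/\phi(n)$, so $R_U^n\le C\delta$. We conclude that for every $\delta>0$,
$$\lim_k\limsup_nP(H_{U_k}^n+R_{U_k}^n>\delta)=0.\tag{7}$$

For finite $U'\supset U$, the versions of $H_U^n$ and $R_U^n$ restricted to blocks in $U'$ converge, by the first part of the proof. Letting $U'\uparrow\mathbb U$ shows that the continuum remainders also satisfy (7). They decrease in $k$, so they tend to 0 almost surely.

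Thus $\mathcal T$ and its hypograph are totally bounded, hence compact. Also $(L_u)_{u\in\mathbb U}$ is a uniform limit of càdlàg $\ell^p(\mathbb U)$-valued paths. Convergence of the finite parts and (7) now give both convergences, in probability in our coupling. For the particle sizes we use that decreasing rearrangement is 1-Lipschitz in $\ell^p$. ∎

## 6. Proof of Theorem 3

Define $S$ as in Section 4 with $q=\omega$. It is centred and nondegenerate.

Since $X_0\le n+1$, the measure Λ is carried by $\{s_0\le1\}$, so ξ has no positive jumps. The process ξ is not nonincreasing, since otherwise $S_1\le0$. Hence ξ enters $(0,\infty)$ immediately [B, Theorem VII.1].

Considering the offspring of size $Y(\vartheta)$, we see that the support of $S_1$ contains arbitrarily small positive numbers. By the Chung–Fuchs theorem, $S$ therefore visits every nonempty open set.

Below, $I$ and $J$ denote nonempty open intervals with compact closure in $(0,\infty)$. Let $\mathcal L_J$ be the stopping line of first words with $y_u\in J$. The many-to-one formula gives
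$$E\sum_{u\in\mathcal L_J}y_u^\omega=1.\tag{8}$$

**Case 1: $\pi(n):=P(T_n\text{ is infinite})>0$ for some $n$.** By irreducibility, $\pi>0$ everywhere. Suppose $\inf\pi=0$. Then along some sequence $n\to\infty$ we have $\pi(n)=\min_{m\le n}\pi(m)\to0$.

Take $J=(1/4,1/2)$ and $K_n=\#\{u\in\mathcal L_J:1\le x_u^n\le n\}$. The branching property gives
$$\pi(n)\ge E\big[1-(1-\pi(n))^{K_n}\big].$$
By (2), $\liminf K_n\ge\#\mathcal L_J$. Divide by $\pi(n)$ and use Fatou's lemma and (8). This yields $1\ge E\#\mathcal L_J\ge2^\omega$, a contradiction. So $\inf\pi>0$.

**Case 2: all $T_n$ are almost surely finite.** Let $\phi(n)$ be the expected number of type-1 individuals in $T_n$ with no strict ancestor of type 1. Then $\phi(1)=1$, and $\phi(n)=E_n\sum_i\phi(X_i)$ for $n\ge2$.

The type-1 individuals form an embedded Galton–Watson process. It dies out, so its mean $E_1\sum_i\phi(X_i)$ is at most 1. Thus φ is superharmonic. Irreducibility gives $0<\phi<\infty$ and excludes finite closed sets of types.

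It remains to show that $\psi(n)=\phi(n)/n^\omega$ is slowly varying. Put $\psi_J(n)=\min\{\psi(m):m/n\in J\}$. By (3),
$$\psi(n)\ge E\sum_{u\in\mathcal L_J}(x_u^n/n)^\omega\,\psi(x_u^n).$$
Then (2), (8) and Fatou's lemma give
$$\liminf_n\psi(n)/\psi_J(n)\ge1\qquad\text{for every }J.\tag{9}$$

Let $m_n$ attain the minimum $\psi_I(n)$, and pass to a subsequence along which $m_n/n\to\lambda$. Apply (9) at $m_n$, with an interval $J'$ such that $\lambda\overline{J'}\subset J$. This gives $\liminf\psi_I(n)/\psi_J(n)\ge1$. By symmetry,
$$\psi_I(n)\sim\psi_J(n)\qquad\text{for all }I,J.\tag{10}$$

Now take $I=(1-\varepsilon,1)$. An ancestral line that starts at $m_n$ and exceeds $n$ must visit $n$. By Lemma 5,
$$\liminf_nP_{m_n}(\text{some individual has type }n)\ge p_\varepsilon:=P\Big(\sup_{t<\tau}Y(t)>\frac1{1-\varepsilon}\Big).$$
We have $p_\varepsilon\to1$ as $\varepsilon\to0$. By (3), $\phi(m_n)\ge(p_\varepsilon-o(1))\phi(n)$, and hence $\psi_I(n)\ge(p_\varepsilon-o(1))\psi(n)$.

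Together with (9) and (10), this shows that $\psi(n)\sim\psi_J(n)$ for every $J$. For fixed $\lambda>0$, the number $\psi_J(\lfloor\lambda n\rfloor)$ eventually lies between $\psi_I(n)$ and $\psi_{I'}(n)$ for suitable fixed $I,I'$. So $\psi(\lfloor\lambda n\rfloor)\sim\psi(n)$. Thus (B) holds and case (b) of Theorem 1 applies. ∎

## 7. Logarithmic test functions and Corollary 2

The following functions are of the kind used for Lamperti's recurrence problem. Put
$$\ell=\ell(n)=1+\log n,\qquad f_r(n)=n^\omega\ell^r.$$

Assume (Cr), and that $\kappa_n\to\kappa<\infty$ on $[\omega-\eta,\omega+\eta]$. Write $z_i=\log s_i$ and sum over existing children. For large $n$, and for all $n$ under (V1),
$$a_nE_n\sum_is_i^\omega(\cosh\eta z_i-1)=\tfrac12\big(\kappa_n(\omega+\eta)+\kappa_n(\omega-\eta)\big)-\kappa_n(\omega)\le C.\tag{11}$$
In particular,
$$a_nE_n\sum_i\big(s_i^{\omega+\eta}1_{\{s_i>2\}}+s_i^{\omega-\eta}1_{\{s_i<1/2\}}\big)\le C.\tag{12}$$
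Bound (11) also controls $\kappa_n'''$ uniformly near ω. Hence $\kappa_n''(\omega)\to\kappa''(\omega)$.

For $z\ge1-\ell$, the second-order Taylor remainder of $(1+z/\ell)^r$ is at most $C_r\ell^{-3}(\cosh\eta z-1)$ in absolute value. For $|z|\le\ell/2$ this is Taylor's theorem. For $|z|>\ell/2$, the remainder multiplied by $\ell^3$ is bounded by a polynomial in $|z|$. Therefore
$$\frac{a_nGf_r(n)}{f_r(n)}=\kappa_n(\omega)+\frac{r\kappa_n'(\omega)}{\ell}+\frac{r(r-1)\kappa_n''(\omega)}{2\ell^2}+O(\ell^{-3}).\tag{13}$$

**Proof of Corollary 2.** In case (i) take $\phi(n)=n^q$. In case (ii) take $\phi=f_{1/2}$ and use (13). In both cases $G\phi(n)<0$ for all large $n$. At frozen types, $G\phi=-\phi<0$. So Theorem 1 applies. ∎

## 8. Proof of Theorem 4

Put $\phi(n)=E_nV$ and $b_N=cN^\omega/\log N$. Then $G\phi=-w$ and $\phi(n)\asymp n^\omega$. On a closed set of types where $w=0$ we would have $\phi=0$, which (V4) excludes. So (B) holds, and case (b) of Theorem 1 applies.

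For $n\le N$, let $\mathcal G_Nf(n)$ be the expected sum of $f(x(v))$ over the individuals of $T_n$ whose whole ancestral line has types at most $N$. Let $\partial_N$ be the line of first individuals of type greater than $N$. Restricted mean matrices have spectral radius less than 1, so
$$E_n\sum_{v\in\partial_N}f(x(v))=f(n)+\mathcal G_N(Gf)(n).\tag{14}$$
For the same reason we have a *minimum principle*: if $f\ge0$ outside a finite set and $Gf\le0$ on that set, then $f\ge0$ everywhere.

### Step 1. Green function and overshoot

Fix a type $j$. For some $k$, generation $k$ has positive expected weight under $P_j$. Distinct individuals have disjoint sets of $k$-th generation descendants. Hence
$$E_n\#\{v:x(v)=j\}\le C_j\phi(n).\tag{15}$$

Let $0<\theta<\eta$ and $f(m)=m^\omega\min(m/N,K)^\theta$, with $K>2$. By (12), for $m\le N$,
$$a_mGf(m)/f(m)\ge\kappa_m(\omega+\theta)-CK^{\theta-\eta}.$$
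Since $\kappa(\omega+\theta)>0$, we can fix $K$ and $M_1$ so that the right side is bounded below by a positive constant for $m>M_1$. For $m\le M_1$, both $f$ and $-Gf$ are bounded above uniformly in $N$. Also $f\le C\phi$. So (14), (3) and (15) give
$$\mathcal G_N\big[m\mapsto a_m^{-1}m^\omega(m/N)^\theta\big](n)\le Cn^\omega.\tag{16}$$

Define
$$O_N(n)=E_n\sum_{v\in\partial_N}x(v)^\omega\log(x(v)/N).$$
This function is harmonic on $[1,N]$ and equals $n^\omega\log(n/N)$ for $n>N$.

Let $n\le N$. The terms with $x(v)\le2N$ contribute at most $Cn^\omega$, by (3). By (12), a parent of type $m\le N$ contributes at most $Ca_m^{-1}m^\omega(m/N)^\theta$ in expectation to the other terms. Hence (16) gives
$$O_N(n)\le Cn^\omega\qquad(n\le N).\tag{17}$$

### Step 2. The truncated mean

Let $V_N$ be the weight of the individuals counted by $\mathcal G_N$. Put $h_N(n)=E_nV_N$, which vanishes for $n>N$. We claim that, uniformly for $\sqrt N\le n\le N$,
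$$(1-o(1))\log\frac Nn\ \le\ \frac{\log N}{cn^\omega}\,h_N(n)\ \le\ (1+o(1))\log\frac Nn+C.\tag{18}$$

Fix $0<\delta<\min(\epsilon_0,1)$ and $0<\varepsilon<c/2$. Set
$$F_\pm=f_0\mp f_{-\delta},\qquad H_\pm=f_1\pm f_{1-\delta}.$$
Redefine $F_\pm=\phi/c$ at finitely many types, so that
$$(c-\varepsilon)F_-<\phi<(c+\varepsilon)F_+\quad\text{everywhere}.$$
By (12), this changes $a_nGF_\pm(n)$ by only $O(n^{\omega-\eta})$. By (13) and (V2), for large $n$,
$$\mp a_nGF_\pm(n)\asymp n^\omega\ell^{-2-\delta},\qquad \mp a_nGH_\pm(n)\asymp n^\omega\ell^{-1-\delta}.$$
So there is $M$ such that $\pm GF_\pm\le-2w/c$ and $\pm GH_\pm\le0$ above $M$.

Put
$$\Phi_\pm=F_\pm-\frac{F_\pm(N)}{H_\mp(N)}H_\mp.$$
The coefficient of $H_\mp$ is asymptotic to $1/\log N$. As a function of ℓ, the ratio $\Phi_\pm(n)/n^\omega$ vanishes at $\ell(N)$. Its derivative is $-(1+o(1))/\log N$, uniformly for $\ell\ge\ell(N)/2$. Hence
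$$\Phi_\pm(n)=(1+o(1))\,n^\omega\,\frac{\log(N/n)}{\log N}\qquad\text{uniformly for }n\ge\sqrt N.\tag{19}$$

For large $N$ consider the two functions
$$(c+\varepsilon)\Big(\Phi_++\frac{2O_N}{\log N}\Big)-h_N,\qquad\quad h_N-(c-\varepsilon)\Phi_-.$$
Both are nonnegative above $N$, by (19). Both are nonnegative on $[1,M]$, because $h_N\to\phi$ and $\Phi_\pm\to F_\pm$ pointwise. Both are superharmonic on $(M,N]$, because $Gh_N=-w$ there. By the minimum principle they are nonnegative everywhere.

Now (17) and (19) give (18), since ε is arbitrary and the constant in (17) does not depend on it. Using $h_N\le\phi$ for $n<\sqrt N$, we also obtain
$$h_N(n)/b_N\le C(n/N)^\omega\big(1+\log(N/n)\big)\qquad(n\le N).\tag{20}$$

### Step 3. Laplace transforms

The inequality $s_0^r-1\ge r\chi(s_0)-1_{\{s_0<1/e\}}$, with (A) and (V1), gives
$$\sup_ma_mE_m\sum_{i\ge1}s_i^r<\infty\qquad(|r-\omega|\le\eta).$$
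This proves the remark after Theorem 4. It also allows us to decrease β in (V3). Choose $\beta\in(1,2]$ with $\beta\omega<\omega+\eta$. Then choose $\omega'<\omega$ close to ω, with $\beta\omega'>\omega$.

Fix $t>0$ and put $J_N(m)=1-E_me^{-tV/b_N}$. We show that, with $C$ depending on $t$,
$$J_N(m)\le C(m/N)^{\omega'}\qquad\text{for all }m\text{ and all large }N,\tag{21}$$
$$\limsup\big|J_N(m)-ty^\omega\log(1/y)\big|\le Cy^\omega\qquad\text{as }N\to\infty,\ m/N\to y\in(0,1).\tag{22}$$

Let $\lambda=t/b_N$ and $g(m)=1-E_me^{-\lambda V_N}$. By (6) and (20),
$$0\le J_N(m)-g(m)\le C(m/N)^\omega,\qquad g(m)\le\lambda h_N(m)\le C(m/N)^{\omega'}.$$
This proves (21), which is trivial for $m>N$.

For $m\le N$ put
$$g_0=g(X_0),\qquad \Sigma=\lambda w(m)+\sum_{i\ge1}g(X_i).$$
The branching property and the inequality $e^{-x}\le1-x+x^\beta$ give
$$1-g(m)\le E_m\big[(1-g_0)e^{-\Sigma}\big]\le1-E_m[g_0+\Sigma]+\mathcal R(m),$$
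where $\mathcal R(m)=E_m[g_0^{\beta-1}\Sigma+\Sigma^\beta]$. Thus $Gg+\lambda w\le\mathcal R$ on $[1,N]$. By (14),
$$g\ge\lambda h_N-\mathcal G_N\mathcal R.$$

Put $B=a_m^{-1}+\sum_{i\ge1}s_i^{\omega'}$. By (V2) and the inequality $\log N/\ell(m)\le1+\log(N/m)$, we have $\Sigma\le C(m/N)^{\omega'}B$. Young's inequality, (12) and (V3) then give
$$\mathcal R(m)\le C(m/N)^{\beta\omega'}E_m\big[B+B^\beta+s_0^{\beta\omega'}1_{\{s_0>2\}}\big]\le Ca_m^{-1}(m/N)^{\beta\omega'}.$$
By (16) with $\theta=\beta\omega'-\omega$, we get $\mathcal G_N\mathcal R(m)\le C(m/N)^\omega$. Hence $|J_N(m)-\lambda h_N(m)|\le C(m/N)^\omega$, and (22) follows from (18).

### Step 4. Convergence of the measures

By (1) and (Cr), $\mathsf m(\omega)=1$, $\mathsf m'(\omega)=0$ and $0<\mathsf m''(\omega)<\infty$. Under these conditions the derivative martingale
$$D_k=\sum_{|u|=k}y_u^\omega\log(1/y_u)$$
converges almost surely to a finite limit $D\ge0$ [BiK, Theorem 5.1]. Let $D^{(u)}$ be the copy of $D$ built from the subtree at $u$, and put $\mu_u=y_u^\omega D^{(u)}$.

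We use conditional Laplace transforms, as Boutaud and Maillard [BM] do for the Seneta–Heyde norming. Write $V^n$ for the weight of $T_n$ in our coupling, and $V^n_{<k}$ for the weight of the blocks with $|u|<k$. Let $\mathcal F_k$ be generated by their copies. Then
$$E\big[e^{-tV^n/b_n}\mid\mathcal F_k\big]=e^{-tV^n_{<k}/b_n}\prod_{|u|=k}\big(1-J_n(x_u^n)\big).\tag{23}$$

A block of initial type $m$ has weight at most $Cf_{-2}(m)$. By (13), Lemma 6 applies to $f_{-2}$. So $EV^n_{<k}=O(f_{-2}(n))=o(b_n)$.

Next apply Lemma 6 to $f(n)=n^{\omega'}$, together with (21) and (22). On $\{W_k<1\}$, with errors $o(1)$ in probability as $n\to\infty$,
$$\Big|\sum_{|u|=k}J_n(x_u^n)-tD_k\Big|\le CW_k+o(1),\qquad\max_{|u|=k}J_n(x_u^n)\le CW_k^{\omega'/\omega}+o(1).$$
For numbers $j_u\in[0,1]$ we have $|\prod(1-j_u)-e^{-\sum j_u}|\le\max j_u$. So by (5), expression (23) tends to $e^{-tD}$ in $L^1$ as $n\to\infty$ and then $k\to\infty$.

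Take $t=1$ and $t=2$. In this double limit, the conditional mean of $e^{-V^n/b_n}$ tends to $e^{-D}$ and its conditional variance tends to 0. Therefore
$$V^n/b_n\to D\quad\text{in probability}.$$

Let $V_u^n$ be the weight of the subtree at $u$. Its copies are independent of $x_u^n$. So the same result and (2) give $V_u^n/b_n\to\mu_u$ in probability on $\{y_u>0\}$. On $\{y_u=0\}$ this follows from (21).

By (21) and Lemma 6, the subtrees of generation $k$ outside a large finite set of words have small total rescaled weight, with high probability and uniformly for large $n$. Hence $D=\sum_{|u|=k}\mu_u$, and likewise $\mu_u=\sum_i\mu_{ui}$.

The numbers $\mu_u$ are therefore the cylinder masses of a measure on $\mathbb N^{\mathbb N}$. We define **μ** as its image under the map that sends an infinite line of blocks to its endpoint in $\mathcal T$. This is the derivative-martingale construction used in [CHQ], carried out with our blocks.

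To obtain Prokhorov convergence, first choose $k$ large. By (7) and its continuum version, all subtrees of generation $k$ then have small diameter with high probability, in both $\widehat T_n$ and $\mathcal T$. Next choose finitely many words of length $k$ that carry all but a small part of $D$, with high probability. Their roots converge within a finite union of blocks, their masses converge, and the total mass converges. Together with Section 5, this proves convergence of the measured labelled trees.

Finally, (22) with $t=1$ gives
$$1-Ee^{-y^\omega D}\ge y^\omega\big(\log(1/y)-C\big)>0$$
for small $y$. So $P(D=0)<1$. Since $D=\sum_iy_i^\omega D^{(i)}$, this probability is a fixed point of the generating function of the number of offspring of a block. It therefore equals the extinction probability of the blocks, which is zero when ξ is not killed. ∎

## 9. A critical example in Dadoun's model

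Type 1 is frozen. A particle of size $n\ge2$ splits with probability $p_n$ into sizes $j$ and $n-j$, with $j$ uniform on $\{1,\dots,n-1\}$. Otherwise it grows to size $n+1$.

Let $\omega=1+\sqrt2$, and define $p_n\in(0,1)$ by
$$(1-p_n)\big((n+1)^\omega-n^\omega\big)=p_n\Big(n^\omega-\frac2{n-1}\sum_{j<n}j^\omega\Big).$$
Then $p_n=\omega^2/n+O(n^{-2})$. Assumption (A) holds with $a_n=n$, and
$$\kappa(r)=r+\omega^2\Big(\frac2{r+1}-1\Big)=\frac{(r-\omega)^2}{r+1}.$$
Since κ is never negative, the invariance principles of [D] and [BCR] do not apply.

Take $w=1_{\{1\}}$, so that $V$ is the number of leaves. For $n\ge2$ we have $\kappa_n(\omega)=0$. Riemann sums give $\kappa_n\to\kappa$ and $\kappa_n'(\omega)=O(1/n)$. Thus (V1)–(V3) hold.

Since $Gf_0=-w$, identity (14) gives
$$n^\omega=h_N(n)+E_n\sum_{v\in\partial_N}x(v)^\omega.$$
In particular $0<E_nV\le n^\omega$, so (15) is available. The function $H_+$ is superharmonic outside a finite set and exceeds $m^\omega\log N$ at every $m>N$. By (14) and (15), the last expectation is therefore $O(1/\log N)$ for fixed $n$. Hence $E_nV=n^\omega$ exactly, and (V4) holds.

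By Theorem 4, the trees converge, with distances divided by $n$, jointly with their leaf measures. The number of leaves has mean $n^{1+\sqrt2}$, but after division by $n^{1+\sqrt2}/\log n$ it converges in law to an almost surely positive and finite limit.
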